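\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Biased Random Walk on Bernoulli Percolation Clusters:\\ The Speed Need Not Be Unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The speed of a biased random walk on a supercritical percolation cluster is expected to increase with the bias up to a single maximum and to decrease afterwards. We show that this is not a general property of Bernoulli percolation on Euclidean lattices.

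First, take bond percolation on $\Z^d$, $d\ge3$, a bias along an axis, and hopping rates that depend on the coordinate direction. At high density and strong anisotropy, we compute the exact order of the speed on a logarithmic scale. The exponent is a sawtooth function of the bias. Hence the speed can have any number of peaks, each exceeding the neighbouring valleys by any prescribed factor.

Second, take equal hopping rates and site percolation with an arbitrary density $p\in(0,1)$. On high Cartesian powers of the triangular lattice, and on finite range Cayley graphs of $\Z^2$, the speed can approximate every continuous function of the bias on an interval, up to an affine normalization.

The case of equal rates on the nearest neighbour lattice $\Z^d$ is not decided here.
\end{abstract}

\section{Introduction and Main Results}
\subsection{Introduction}
This paper is about the response of a particle in a percolation cluster to an external field. A weak field drives the particle forward, while a strong field holds it in dead ends. Since the work of Barma and Dhar \cite{BD}, the speed is expected to pass through three stages as the bias grows:
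\begin{itemize}
\item[1.] it increases up to a maximum;
\item[2.] it decreases and reaches zero at a critical bias;
\item[3.] it vanishes for every larger bias.
\end{itemize}
For bond percolation on $\Z^d$, a phase of positive speed and a phase of zero speed were found by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}. Fribergh and Hammond \cite{FH} proved that one critical value separates these phases, and they posed the unimodality of the speed as an open problem. For Galton--Watson trees with leaves, the phase transition is due to \cite{LPP}, and the same question is raised in the survey \cite{BF}. Gantert and Klenke \cite{GK} obtained an explicit, unimodal speed for random spanning trees of the ladder graph. Speed formulas for one-dimensional trap models can be found in \cite{BMT}.

Two earlier counterexamples are closest to our work. Deijfen and H\"aggstr\"om \cite{DH} constructed a translation invariant percolation on $\Z^2$ with zero speed for small bias and positive speed for large bias. Their environment is strongly dependent. Berger, Gantert and Nagel \cite{BGN} showed that the speed among i.i.d.\ conductances with two positive values need not be increasing. Their environment has no dead ends. To our knowledge, no example with more than one maximum was known for Bernoulli percolation on a lattice.

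We give two such families of examples. In the first one, the lattice, the percolation and the direction of the bias are the usual ones, and only the hopping rates are anisotropic. A dead end in one plane can then be left through a weak edge to the next plane. As the bias grows, the holding times of dead ends of the various depths saturate one after the other, and each saturation produces a peak. Weak edges also cut off the traps in \cite{BGN}, and the integer depth of traps is the source of the log-periodic effects in \cite{BFGH}. In the second family all rates are equal, and the lattice contains triangles. Here traps play no role. The oscillations come from closed sites that block the walker twice in a row.

Our results show that a proof of unimodality for the isotropic walk on $\Z^d$ cannot rest on independence, reversibility and translation invariance alone.

The proofs need regeneration estimates that are uniform over a family of models. We derive them in a common setting. From \cite{BGP} we take the use of directed paths of good sites, from \cite{FH} the idea of a spectral estimate for the walk observed outside the traps, and from \cite{SZ,Sz} the construction of regeneration times.

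\subsection{Definition of the model}
\textbf{Percolation.} Let $S=-S\subset\Z^d\setminus\{0\}$ be a finite generating set, whose elements we call steps. Two sites are neighbours if they differ by a step. We write $|x|$ for the graph distance from $0$ to $x$ and $B(x,r)$ for the closed balls. In bond percolation, the edges are open independently with probability $p$. In site percolation, the sites are open independently with probability $p$, and an edge is open if both of its ends are. Let $\PP$ be the law of the configuration $\omega$, and let $\CI$ be the event that the cluster of the origin is infinite.

\medskip\noindent
\textbf{Random walk.} Fix rates $\kappa_e=\kappa_{-e}\in(0,1]$, $e\in S$, a vector $\ell\ne0$ and a bias $\lambda>0$. We call $h(x)=\ell\cdot x$ the height of $x$. Put
\begin{equation}\label{cond}
\CC(x,y)=\kappa_{y-x}\,e^{\lambda(h(x)+h(y))}\,\mathbf 1\{\{x,y\}\text{ is an open edge}\},\qquad \pi(x)=\sum_y\CC(x,y).
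\end{equation}
The walk $X$ jumps from $x$ to $y$ with probability $\CC(x,y)/\pi(x)$, and it stays put at an isolated site. For nearest neighbour bond percolation and $\kappa\equiv1$, this is the model of \cite{Sz,FH}.

We write $\P^\omega_x$ for the quenched law and $\P$ for the annealed law of the walk started at $0$. In the site model, $\P$ is conditioned on the origin being open. We say that the speed exists if
$$v(\lambda)=\lim_{n\to\infty}\frac{h(X_n)}n$$
exists and is deterministic, almost surely on $\CI$. Changing the length of $\ell$ only rescales $v$ and $\lambda$. For $p=1$ we have $v(\lambda)=\frac{d}{d\lambda}\log\sum_e\kappa_ee^{\lambda h(e)}$, which is strictly increasing. Thus all the oscillations below are caused by the percolation.

\subsection{Main Results}
For $\alpha\ge4$ and $s\in(1,2)$, let
\begin{equation}\label{F}
F_\alpha(s)=1-s+\max_{n\in\N_0}\big(\min\{2ns,\alpha\}-2n\big).
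\end{equation}
The choice $n=1$ shows that $F_\alpha(s)\ge s-1>0$.

\begin{theorem}[Bond percolation with anisotropic rates]\label{T1}
Let $d\ge3$, $\alpha\ge4$ and $s\in(1,2)$. Consider nearest neighbour bond percolation on $\Z^d$ with $p=1-\delta$. Let $\ell=e_1$, and let the rates in the coordinate directions be
$$\kappa_1=1,\qquad\kappa_2=\delta^2,\qquad\kappa_3=\dots=\kappa_d=\delta^{2+\alpha}.$$
For small $\delta$, the speed at $\lambda=s\log(1/\delta)$ exists and is positive, and
\begin{equation}\label{exponent}
v\big(s\log(1/\delta)\big)=\delta^{F_\alpha(s)+o(1)}\qquad\text{as }\delta\downarrow0.
\end{equation}
\end{theorem}

Note that $p$ and the rates do not depend on $s$, so varying $s$ only changes the bias. For example, if $\alpha=12$, the exponents at $s=1.1$, $1.2$ and $1.25$ are $0.9$, $1.8$ and $1.75$. This already excludes unimodality.

\begin{corollary}\label{C1}
Let $d\ge3$, $N\in\N$ and $A>1$. There exist a supercritical $p<1$, rates $\kappa_1,\dots,\kappa_d>0$ and biases $\lambda_0<\dots<\lambda_{2N}$ such that, for bond percolation on $\Z^d$ and $\ell=e_1$, all $v(\lambda_i)$ are positive and
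$$v(\lambda_{2i-1})\ge A\max\{v(\lambda_{2i-2}),v(\lambda_{2i})\},\qquad i=1,\dots,N.$$
\end{corollary}
\begin{proof}
Let $\alpha=4N+8$. The $N+1$ points $s_n=\alpha/(2n)$, $N+3\le n\le2N+3$, lie in $(1,2)$. Between two consecutive points $s_n<s_{n-1}$ lies $t_n=(\alpha-2)/(2n-2)$. By \eqref{F},
$$F_\alpha(s)=\alpha-2n+1-s\ \text{ on }[s_n,t_n],\qquad F_\alpha(s)=(2n-3)(s-1)\ \text{ on }[t_n,s_{n-1}].$$
Hence $F_\alpha(t_n)<\min\{F_\alpha(s_n),F_\alpha(s_{n-1})\}$. Apply Theorem~\ref{T1} at these $2N+1$ points and take $\delta$ small.
\end{proof}

One may suspect that unequal rates are essential for this. Our second result shows that they are not. Let $\mathbb T$ be the triangular lattice, that is, $\Z^2$ with the steps $\pm(1,0),\pm(0,1),\pm(1,1)$. Let $\mathbb T^k$ be its $k$th Cartesian power, in which a step changes one factor. It is built from triangular lattices in the same way as $\Z^{2k}$ is built from square lattices.

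\begin{theorem}[Site percolation with equal rates]\label{T2}
Let $p\in(0,1)$, let $\varphi:[1,2]\to\R$ be continuous and let $\eta>0$. Consider site percolation with density $p$, and let $\kappa\equiv1$. The conclusion below holds
\begin{itemize}
\item[(a)] on $\mathbb T^k$, for every sufficiently large $k$ and a suitable $\ell$;
\item[(b)] on $\Z^2$ with $\ell=e_1$, for a suitable finite set $S$ of steps.
\end{itemize}
We have $\P[\CI]>0$, the speed exists and is positive for every $\lambda\in[1,2]$, and there are $v_0\in\R$ and $v_1>0$ such that
\begin{equation}\label{shape}
\sup_{\lambda\in[1,2]}\Big|\frac{v(\lambda)-v_0}{v_1}-\varphi(\lambda)\Big|\le\eta.
\end{equation}
\end{theorem}

In particular, any number of peaks occurs at every density $p\in(0,1)$. In contrast to Corollary~\ref{C1}, these oscillations are small compared to the speed itself. They occur in a range where the regeneration times have a finite second moment, see Lemma~\ref{L:second}.

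\subsection{Organization of the paper}
Section~\ref{S2} contains the uniform regeneration estimates. In Section~\ref{S3}, we identify the dominant traps of the anisotropic model and prove Theorem~\ref{T1}. In Section~\ref{S4}, we construct the examples of Theorem~\ref{T2} and compute their speed.

\section{Safe sites and regeneration times}\label{S2}
\subsection{Standing assumptions}
Both proofs involve a family of models and a limit: $\delta\to0$ in Section~\ref{S3} and $K\to\infty$ in Section~\ref{S4}. All statements are meant for models sufficiently close to the limit. The constants $c,C\in(0,\infty)$ may change from line to line, but they are uniform over the family. Put
$$\Delta=\#S,\quad S_+=\{e\in S:h(e)>0\},\quad M=\max_{e\in S}h(e),\quad\mu=\lambda M,\quad V(R)=\#B(0,R).$$
Since the steps commute, $V(R)\le\min\{\Delta^{R+1},(R+1)^\Delta\}$. We assume the following.
\begin{itemize}
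\item[(A1)] $p\ge c$, $\#S_+\le C$, $\kappa_e=1$ for $e\in S_+$, and $\mu/\log\Delta\to\infty$.
\item[(A2)] Each site $x$ is declared \emph{good} or \emph{bad} by a translation invariant rule that depends on $\omega$ in $B(x,4)$ only. We have $\PP[x\text{ is bad}]\le\eps$, where $\log(1/\eps)/\log\Delta\to\infty$. Linearly independent $f_1,f_2\in B(0,3)$ are given such that each ball of radius $8$ contains at most $C$ points of $\Z f_1+\Z f_2$.
\end{itemize}
A \emph{route} from $y$ is an infinite sequence of good sites that starts at $y$ and has increments in $\{f_1,f_2\}$. We call $x$ \emph{safe} if there are routes from $x$ and from every site in $x+S_+$.
\begin{itemize}
\item[(A3)] If $x$ is safe and open, then $\pi(x)\ge e^{2\lambda h(x)}$, and there is an open path $x=x_0,x_1,\dots$ with $\CC(x_i,x_{i+1})\ge\Delta^{-1}\pi(x)e^{c\mu\lfloor i/7\rfloor}$ for all $i\ge0$.
\end{itemize}
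In the bond model, all sites count as open. A fourth assumption is stated in Section~\ref{S2.3}.

Let $L(x)$ be the smallest $R\in\N$ such that every lattice path from $x$ to distance $R$ contains a safe site.

\begin{lemma}\label{L:path}
We have $\PP[0\text{ is safe}]\to1$. For $R\in\N$, with probability at least $1-\eps^{cR}$, every lattice path from $x$ to distance $R$ contains at least $R/10$ distinct safe sites. In particular, $\PP[L(x)>R]\le\eps^{cR}$.
\end{lemma}
\begin{proof}
Suppose that there is no route from $y$. Then $y$ is bad, or the set of sites reachable from $y$ through good sites by increments $f_1,f_2$ is finite. In the second case, identify $y+\Z f_1+\Z f_2$ with $\Z^2$. The outer boundary of this set is a dual circuit of some length $n$ around $y$. Half of its edges cross an arrow $z\to z+f_i$ that leaves the set, and the heads of these arrows are bad. This gives $n/4$ bad sites along the circuit, of which at least $cn$ have mutual distances larger than $8$. There are at most $C^n$ choices for the circuit and these sites. Consequently, there are events $E(x,r)$, $r\in\N$, such that $E(x,r)$ depends on $B(x,r)$ only,
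$$\PP[E(x,r)]\le\eps^{cr},\qquad\text{and}\qquad\{x\text{ is not safe}\}\subset\bigcup_rE(x,r).$$
The first claim follows.

Now take a path from $x$ to distance $R$ with fewer than $R/10$ safe sites. Give each safe site on it the radius $1$, and each other site $y$ a radius $r$ for which $E(y,r)$ occurs. Select disjoint balls greedily in order of decreasing radius. The selected balls cover the path once their radii are doubled. So there are distinct selected balls $B(y_i,r_i)$, $i=1,\dots,k$, with
$$|y_1-x|\le2r_1,\qquad|y_{i+1}-y_i|\le2r_i+2r_{i+1}+1,$$
and with the end of the path in $B(y_k,2r_k)$. Hence $t=\sum_ir_i\ge R/5$, and the safe centres contribute at most $t/2$ to this sum. For given $t$, there are at most $\Delta^{Ct}$ choices for the radii, the centres and the set of safe centres. By independence, each choice has probability at most $\eps^{ct/2}$. Sum over $t\ge R/5$ and use (A2).
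\end{proof}

\subsection{Conductance estimates}
Let $G(x,y)$ be the quenched expected number of visits to $y$ of the walk started at $x$. Then $\CR(x)=G(x,x)/\pi(x)$ is the effective resistance from $x$ to infinity. We use the basic facts on electrical networks as presented in \cite[Chapter 2]{LP}.

\begin{lemma}\label{L:hardy}
There is $\gamma\ge\Delta^{-C}$ with the following property. If $\Lambda$ is a finite set of safe open sites and $y\in\Lambda$, then $G(y,y)\le1/\gamma$ and
$$\P^\omega_y[X\text{ visits }\Lambda\text{ more than }n\text{ times}]\le\sqrt{\pi(\Lambda)/\pi(y)}\;e^{-\gamma n},\qquad n\in\N_0.$$
\end{lemma}
\begin{proof}
Let $u$ have finite support and put $\CE(u)=\sum_{\{x,y\}}\CC(x,y)(u(x)-u(y))^2$. For $x\in\Lambda$, the Cauchy--Schwarz inequality along the path of (A3) gives
$$\pi(x)u(x)^2\le\Delta\sum_{i\ge0}2^{i+1}e^{-c\mu\lfloor i/7\rfloor}\,\CC(x_i,x_{i+1})\big(u(x_i)-u(x_{i+1})\big)^2.$$
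A given edge equals $\{x_i,x_{i+1}\}$ for at most $2\Delta^i$ starting points $x$. By (A1), summation yields $\gamma\sum_{x\in\Lambda}\pi(x)u(x)^2\le\CE(u)$ with $\gamma=\Delta^{-C}$. So for $g$ supported in $\Lambda$,
$$\langle g,Gg\rangle_\pi=\sup_u\big(2\langle g,u\rangle_\pi-\CE(u)\big)\le\gamma^{-1}\langle g,g\rangle_\pi.$$
In particular, $G(y,y)\le1/\gamma$. The substochastic kernel $Q$ of the successive visits to $\Lambda$ is self-adjoint on $\ell^2(\Lambda,\pi)$, and $\sum_nQ^n$ is the restriction of $G$ to $\Lambda$. Hence the largest eigenvalue of $Q$ is at most $1-\gamma$. It equals $\|Q\|$, as $Q$ has nonnegative entries. The probability in question is $Q^n\mathbf1(y)$, and the bound follows.
\end{proof}

Let $T_j=\inf\{n:h(X_n)\ge jM\}$. Let $\CB_j$ be the event that $h(X_n)<M$ for some $n$ with $T_j\le n<T_{j+1}$. Put
$$\rho=\max\{\eps,e^{-\mu}\},\qquad R_j=\big\lceil(\Delta\mu)^{C_0}\big\rceil\,j,$$
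where $C_0$ is a large constant.

\begin{lemma}\label{L:box}
\begin{itemize}
\item[(i)] For $j\in\N$, the following has $\P$-probability at least $1-\rho^{cj}$. Before time $T_j$, the walk stays at distance less than $R_j$ from the origin and makes at most $R_j$ visits to safe sites.
\item[(ii)] Almost surely on $\CI$, all $T_j$ are finite.
\item[(iii)] For $j\ge8$, we have $\P[\CB_j]\le V(R_{j+1})\rho^{cj}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\Lambda$ be the set of safe open sites in $B(0,R_j)$ of height less than $jM$. Then $\pi(\Lambda)\le V(R_j)\Delta e^{(2j+1)\mu}$. If $L(0)\le j$, the first safe site $y$ that the walk visits has $\pi(y)\ge e^{-2\mu j}$. By Lemmas \ref{L:path} and \ref{L:hardy}, the probability of at least $R_j/10$ visits to $\Lambda$ before $T_j$ is at most
$$\eps^{cj}+(R_j+1)^\Delta e^{C\mu j-\gamma R_j/10}\le\eps^{cj}+e^{-\mu j},$$
provided that $C_0$ is large. By Lemma~\ref{L:path}, outside an event of probability $\eps^{cR_j}$, the walk cannot reach distance $R_j$ before $T_j$ with fewer visits.

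(ii) On $\CI$, the walk leaves every ball. So $\P[T_j=\infty,\CI]\le\rho^{cj}$ by (i). The left hand side is nondecreasing in $j$, hence it vanishes.

(iii) Outside an event of probability $V(R_{j+1})\rho^{cj}$, the walk stays in $B=B(0,R_{j+1})$ before $T_{j+1}$, and $L\le j/2$ throughout $B$. In this case, on its way down from $X_{T_j}$, the walk meets a safe site $y$ with $h(y)\ge jM/2$. From the first such site, the probability of ever reaching $B\cap\{h<M\}$ is at most
$$\sum_{z\in B,\,h(z)<M}G(y,z)\le G(y,y)\sum_{z\in B,\,h(z)<M}\frac{\pi(z)}{\pi(y)}\le\gamma^{-1}V(R_{j+1})\Delta e^{(3-j)\mu}.$$
By (A1), this gives the claim.
\end{proof}

\subsection{Regeneration}\label{S2.3}
Our last assumption will be checked with the help of Lemma~\ref{L:box}(iii).
\begin{itemize}
\item[(A4)] $\P[\CB_j]\le\rho_1^j$ for all $j\ge8$, where $\rho_1\to0$.
\end{itemize}
We generate the walk from i.i.d.\ \emph{proposals} $e\in S$ with probabilities proportional to $\kappa_ee^{\lambda h(e)}$. At $x$, the proposed site $x+e$ is accepted if the edge leading to it is open. The accepted sites form the walk $X$. A proposal inspects only the proposed edge (bond model) or the proposed site (site model).

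Call a time $n\ge1$ \emph{fresh} if $X_n$ is strictly higher than the origin and than all sites proposed earlier. Let $\tau$ be the first fresh time $n$ after which no site lower than $X_n$ is ever proposed. Let $\CD$ be the event that no site of negative height is ever proposed, and put $\bar\P=\P[\,\cdot\,|\,\CD]$. On a finite cluster, infinitely many proposals are made from the origin. Hence $\CD$ and $\{\tau<\infty\}$ are contained in $\CI$ up to null sets.

\begin{lemma}\label{L:regen}
We have $\P[\CD]\ge c$ and
\begin{equation}\label{regtail}
\P[T_j<\tau]\le Ce^{-cj},\qquad j\in\N.
\end{equation}
On $\CI$, the time $\tau$ is almost surely finite. The path after $\tau$ is independent of the path before $\tau$, and it consists of i.i.d.\ pieces, each distributed like $(X_n)_{n\le\tau}$ under $\bar\P$. If $\bar\E[\tau]<\infty$, then the speed exists and
\begin{equation}\label{speed}
v=\bar\E[h(X_\tau)]\big/\bar\E[\tau]>0.
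\end{equation}
\end{lemma}
\begin{proof}
Fix a step $e^*$ of height $M$. By (A1), it is proposed with probability at least $c$. Suppose that the walk has just arrived at a site $x$ that is strictly higher than all its previous positions. All sites proposed so far are lower than $x+e^*$. So, given the past, the next proposal is $e^*$ and is accepted with a probability $p_*\ge c$. This produces a fresh time.

A site of negative height can only be proposed from $\{h<M\}$. Considering the event that the first eight proposals are accepted steps $e^*$, we get
$$\P[\CD]\ge p_*^8-\sum_{j\ge8}\P[\CB_j]\ge c.$$
On $\CD^c$, let $MY$ be the maximal height reached before the first proposal of negative height. Then $\P[Y\ge j,\CD^c]\le\sum_{i\ge j}\P[\CB_i]$ for $j\ge8$. By (A4), there is $c_1>0$ such that $\E[e^{\vartheta Y};\CD^c]\le1-c_1$ for all small $\vartheta>0$, uniformly over the family.

At a fresh time $n$, nothing inside the half-space $\{h\ge h(X_n)\}$ has been inspected, except for the open site $X_n$. Until the first proposal outside this half-space, the shifted process is therefore an independent copy of the original one. Now we proceed in rounds: wait for a fresh time, and then wait for a proposal below the fresh site. While we wait for the fresh time, the running maximum of $h/M$ grows by at most $1$ plus a geometric variable with parameter $p_*$. If a lower proposal occurs, the maximum has grown further by a copy of $Y$, and a new round starts. If it never occurs, then $\tau$ has been reached. Summing over the number of rounds, we see that $\sup_{n<\tau}h(X_n)/M$ has a uniformly bounded exponential moment of some small order. This proves \eqref{regtail}. By Lemma~\ref{L:box}(ii), $\tau<\infty$ on $\CI$.

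Finally, $\tau=n$ holds if and only if two events occur. The first is that $n$ is fresh and that every earlier fresh site has already been followed by a lower proposal. This depends on the past only. The second is $\CD$ for the shifted process. As in \cite{SZ}, this yields the decomposition into independent pieces, and \eqref{speed} follows from the law of large numbers.
\end{proof}

\section{Anisotropic rates: proof of Theorem~\ref{T1}}\label{S3}
\subsection{Checking the assumptions}
In this section, constants may depend on $d$, $\alpha$ and $s$. Write $F=F_\alpha(s)$ and $\beta=e^\lambda=\delta^{-s}$, so that
\begin{equation}\label{order}
\beta^{-2}\le\kappa_2\le\beta^{-1}.
\end{equation}
We have $M=1$, $\Delta=2d$ and $\mu=s\log(1/\delta)$, so (A1) holds. The sets $\{h=n\}$ will be called levels.

Call $x$ good if all edges in $B(x,4)$ are open. Then (A2) holds with $\eps=C\delta$, $f_1=2e_1+e_2$ and $f_2=2e_1-e_2$. A route from $x$ can be followed by open steps $e_1,e_1,\pm e_2,e_1,e_1,\pm e_2,\dots$. In units of $\beta^{2h(x)}$, we have $\beta\le\pi(x)\le2d\beta$, and the first three conductances are $\beta$, $\beta^3$ and $\kappa_2\beta^4\ge\beta^2$. They grow by the factor $\beta^4$ every three steps. This gives (A3). Since $V(R_{j+1})\le(C\mu^Cj)^d$ and $\rho\le C\delta$, Lemma~\ref{L:box}(iii) gives (A4).

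\subsection{The time spent in a straight dead end}
\begin{lemma}\label{L:lower}
If the speed exists, then $v\le C\delta^F$.
\end{lemma}
\begin{proof}
Let $n\ge1$ attain the maximum in \eqref{F}, and put $t=\delta^{\,s-2-\min\{2ns,\alpha\}}$. Suppose that $T_{k(n+1)}<\infty$, let $y$ be the position at this time, and let $y_i=y+ie_1$. No edge inside $\{h\ge h(y)\}$ has been inspected. So with conditional probability at least $\delta^{2n+1}/2$, the segment from $y_0$ to $y_n$ is open, while $\{y_n,y_{n+1}\}$ and the $2n$ edges in direction $e_2$ at $y_1,\dots,y_n$ are closed. In this case, the walk goes straight to $y_n$ with probability at least $1/2$.

Measure conductances in units of $\beta^{2h(y_n)}$. Then $\pi(y_n)\ge\beta^{-1}$. By \eqref{order}, the edges leaving $\{y_{-1},y_0,\dots,y_n\}$ have total conductance at most
$$C\big(\kappa_3+\kappa_2\beta^{-2n}+\beta^{-2n-3}\big)\le C\delta^{\,2+\min\{2ns,\alpha\}},$$
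whatever the rest of the configuration is. Thus an excursion from $y_n$ leaves this set with probability at most $C/t$. Altogether, given the past, $T_{(k+1)(n+1)}-T_{k(n+1)}\ge ct$ holds with probability at least $c\delta^{2n+1}$. Comparison with an i.i.d.\ sequence gives
$$\liminf_{k\to\infty}T_{k(n+1)}/k\ge c\,\delta^{2n+1}t=c\,\delta^{-F}\qquad\text{almost surely}.\qedhere$$
\end{proof}

\subsection{No other trap is worse}
Let $\hat\omega$ be obtained from $\omega$ by opening all edges with an endpoint of negative height. We run a walk on $\hat\omega$ from the origin with the same proposals. On $\CD$, it coincides with $X$. Let $N_x$ be the total number of steps other than $+e_1$ that this walk makes from $x$.

\begin{lemma}\label{L:upper}
For every $\zeta>0$ there are $q>1$ and $C<\infty$ such that $\E[N_x^q]\le C\delta^{-F-\zeta}$ for all $x$ and all small $\delta$.
\end{lemma}
\begin{proof}
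All quantities in this proof refer to $\hat\omega$. Its edges are independent and closed with probability at most $\delta$. Lemma~\ref{L:path} remains valid because being safe is an increasing event. The origin lies in an infinite cluster, so $N_x=0$ unless $x\leftrightarrow\infty$. We number the levels so that $x$ is on level $0$, and we measure conductances in units of $\beta^{2h(x)}$. By Lemma~\ref{L:hardy},
\begin{equation}\label{saferes}
\CR(y)\le C\beta^{2n}\qquad\text{for every safe $y$ on or above level $-n$}.
\end{equation}
The Markov property gives $\E^{\hat\omega}_0[N_x^2]\le3G(x,x)\E^{\hat\omega}_0[N_x]$. By interpolation, for $1<q\le2$,
\begin{equation}\label{interp}
\E^{\hat\omega}_0[N_x^q]\le3\,G(x,x)^{q-1}\,\E^{\hat\omega}_0[N_x]\le3\,G(x,x)^q.
\end{equation}

\textbf{Step 1. Large traps.} Let $J$ be the smallest $j\ge0$ such that $x$ has an infinite cluster in the union of the levels $\ge-j$. We claim that
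\begin{equation}\label{J}
\PP[x\leftrightarrow\infty,\,J\ge j]\le(C\delta^4)^j.
\end{equation}
A level is a copy of $\Z^{d-1}$ with $d-1\ge2$. By the Peierls argument, the cluster of a given site within its level is finite with probability at most $C\delta^4$. Reveal the levels $0,-1,-2,\dots$ in turn, together with all edges above them. As long as the revealed cluster of $x$ is finite, $x\leftrightarrow\infty$ requires an open edge from it to the next level. Choose one such edge before revealing that level. On $\{J\ge j\}$, the site $x$ and the chosen sites on the levels $-1,\dots,-(j-1)$ all have finite clusters within their levels. This proves \eqref{J}.

An infinite open self-avoiding path from $x$ in the levels $\ge-J$ meets a safe site within distance $L(x)$. With \eqref{saferes}, we obtain
\begin{equation}\label{crude}
G(x,x)\le CL(x)^d\,\kappa_3^{-1}\beta^{2J+1}.
\end{equation}
Fix $1<q_0<q_1<2/s$. By \eqref{J}, Lemma~\ref{L:path} and H\"older's inequality, $\EE[G(x,x)^{q_1};x\leftrightarrow\infty]\le\delta^{-C}$. For $r\in\N$, let
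$$\CG=\{J\le r\}\cap\{L(z)\le r\text{ for all }z\in B(x,r)\}.$$
Then $\PP[x\leftrightarrow\infty,\CG^c]\le C_r\delta^{cr}$. By H\"older's inequality again, we can fix $r$ so large that $\EE[G(x,x)^{q_0};x\leftrightarrow\infty,\CG^c]\le1$ for small $\delta$. From now on, constants may depend on $r$. On $\CG$, we have $G(x,x)\le\delta^{-C}$ by \eqref{crude}. Choose $q\in(1,q_0]$ such that $G(x,x)^{q-1}\le\delta^{-\zeta}$ on $\CG$. In view of \eqref{interp}, it remains to prove
\begin{equation}\label{goal}
\E[N_x;\CG]\le C\delta^{-F}.
\end{equation}

\textbf{Step 2. A bound on the potential.} Let $o=-e_1$ and
$$\Phi(z)=G(o,z)/\pi(z)=G(z,o)/\pi(o).$$
This function is harmonic off $o$, and $\Phi(z)\le\CR(z)$. From $o$, the walk steps to the origin with probability at least $1/2$. By \eqref{order}, the edges at $x$ other than $\{x,x+e_1\}$ have total conductance at most $2d\beta^{-1}$. Hence
\begin{equation}\label{NPhi}
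\E^{\hat\omega}_0[N_x]\le C\beta^{-1}\Phi(x).
\end{equation}
For $i=2,3$, let $n_i\le2r+1$ be the smallest $n\ge0$ such that $B(x,2r)$ contains at most one closed edge in direction $e_i$ on level $-n$. We claim that on $\CG$,
\begin{equation}\label{Phi}
\Phi(x)\le C\beta^{2n_i}/\kappa_i,\qquad i=2,3.
\end{equation}
Start the walk at $x$, and stop it at the first site $z$ that is safe, or is on level $-n_i$, or equals $o$. Since $L(x)\le r$, we have $z\in B(x,r)$. Moreover, $z$ is on or above level $-n_i$. If $z$ is safe, then \eqref{saferes} applies. Otherwise, one of the two straight segments from $z$ to $z\pm re_i$ is open. On level $-n_i$ this follows from the definition of $n_i$, and for $z=o$ it follows from the definition of $\hat\omega$. Since $L(z)\le r$, the segment contains a safe site. So in all cases $\Phi(z)\le\CR(z)\le C\beta^{2n_i}/\kappa_i$. Optional stopping gives \eqref{Phi}.

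\textbf{Step 3. Counting closed edges.} If $\CG$ occurs and the segment from $x$ to $x+re_1$ is open, then $\Phi(x)\le\CR(x)\le C$. This case contributes at most $C$ to \eqref{goal}. If the segment is not open, then $B(x,2r)$ contains at least $1+2n_2+2n_3$ closed edges. For $n_2=n$ and $n_3=j$, this has probability at most $C\delta^{1+2n+2j}$. By \eqref{NPhi} and \eqref{Phi}, the contribution of this case is at most $C\delta^{-F(n,j)}$, where
$$F(n,j)=1-s+\min\{2ns,\,\alpha+2js\}-2n-2j.$$
If $n,j\ge1$, then $F(n-1,j-1)-F(n,j)=4-2s>0$. Furthermore, $F(0,j)\le F(0,0)$. Hence $F(n,j)\le\max_kF(k,0)=F$. There are boundedly many pairs $(n,j)$, and \eqref{goal} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
The number of steps $+e_1$ up to time $\tau$ exceeds the number of steps $-e_1$ by $h(X_\tau)$. So on $\CD$,
$$\tau\le h(X_\tau)+2\sum_xN_x\mathbf1\{X\text{ visits $x$ before }\tau\}.$$
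By \eqref{regtail}, $1\le\bar\E[h(X_\tau)]\le C$. By \eqref{regtail} and Lemma~\ref{L:box}(i), a site with $|x|\ge R_j$ is visited before $\tau$ with probability at most $Ce^{-cj}$. Using $\P[\CD]\ge c$, H\"older's inequality and Lemma~\ref{L:upper}, we get for every $\zeta>0$
$$\bar\E[\tau]\le C+C\delta^{-F-\zeta}\sum_{j\ge0}V(R_{j+1})\,e^{-cj(1-1/q)}\le C\big(\log(1/\delta)\big)^C\delta^{-F-\zeta}.$$
By Lemma~\ref{L:regen}, the speed exists and $v\ge\delta^{F+2\zeta}$ for small $\delta$. Together with Lemma~\ref{L:lower}, this proves \eqref{exponent}.\qed

\section{Site percolation: proof of Theorem~\ref{T2}}\label{S4}
The lattices below have long, short and flat steps. The speed is essentially the frequency of long steps, and a short step is made only when all long steps are blocked. Some short steps form a triangle with two long steps. After such a step, one of the long steps is blocked again. The bias determines how often short steps of this kind are chosen. The many flat steps serve to make traps negligible.

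\subsection{Construction}
After an affine change of $\varphi$, we may assume that $\psi=1-\varphi$ takes values in $[1/4,3/4]$. It suffices to prove \eqref{shape} with $4\eta$ in place of $\eta$. Bernstein approximation in the variable $e^\lambda/(1+e^\lambda)$ gives $D\ge1$ and rational numbers $\psi_0,\dots,\psi_D\in(0,1)$ with
$$\bigg|\frac{\sum_i\psi_i\binom Die^{\lambda i}}{\sum_i\binom Die^{\lambda i}}-\psi(\lambda)\bigg|\le\eta,\qquad\lambda\in[1,2].$$
Take disjoint finite sets $U$ and $U'$ whose elements $b$ carry marks $g(b)\in\{0,\dots,D\}$. The mark $i$ occurs $Z\psi_i\binom Di$ times in $U$ and $Z(1-\psi_i)\binom Di$ times in $U'$. Here $Z$ is an integer for which all these numbers are even integers. By the law of large numbers, we can fix $Z$ so large that
\begin{equation}\label{chi}
\chi:=(1-p)^{2\#U}\le\eta(1-p)^2
\end{equation}
and that the following holds for all $\lambda\in[1,2]$.
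\begin{itemize}
\item[(P)] Delete at most one prescribed element of $U\cup U'$, and retain the others independently with probability $p$. If some element is retained, pick a retained element $b$ with probability proportional to $e^{\lambda g(b)}$. Then an element of $U$ is picked with a probability within $2\eta$ of $\psi(\lambda)$.
\end{itemize}

Fix an integer $m\ge2$, to be chosen later. Let $K$ be large and $H=\lceil\log^4K\rceil$. The set $S$ consists of the following steps and their negatives:
\begin{itemize}
\item the \emph{short} steps $b\in U\cup U'$, with $h(b)=H+g(b)$;
\item for each $u\in U$, two \emph{long} steps $a_u$ and $a_u+u$, with $h(a_u)=mH$;
\item a symmetric set $W$ of $K$ \emph{flat} steps, of height $0$.
\end{itemize}
Let $z_1,z_2,\dots$ be a list of the short steps and the $a_u$. We realize this scheme in two ways, and in each we single out a flat step $w_*$.
\begin{itemize}
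\item[(a)] In $\mathbb T^k$, use one factor for each $u\in U$, with $a_u=(1,0)$ and $u=(0,1)$. Split $U'$ into pairs with equal marks, and use one factor for each pair. There, $(1,0)$ and $(1,1)$ are the two short steps and $\pm(0,1)$ are flat. Let $h$ vanish on all other factors, and let $w_*=(1,0)$ in one of them. This defines $\ell$, and $K=6k-O(1)$.
\item[(b)] In $\Z^2$, let $K$ be even, $W=\{(0,y):0<|y|\le K/2\}$ and $w_*=(0,K/2)$. Let the first coordinate of $z_i$ be its prescribed height, and let the second be $K^i$. The steps generate $\Z^2$, since the heights $H$ and $H+1$ occur.
\end{itemize}
In both cases, for every fixed $N$ and all large $K$,
\begin{equation}\label{free}
\sum_in_iz_i=0\text{ with integers }|n_i|\le N\quad\text{implies that all $n_i$ vanish}.
\end{equation}
Constants may now depend on $p$, $U$, $U'$, $g$ and $m$, but not on $K$ or on $\lambda\in[1,2]$. Note that $\Delta=K+O(1)$, that $H\le M\le2mH$, and that $\mu\asymp\log^4K$. So (A1) holds.

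\subsection{Second moments of the regeneration times}
Let $\theta=p^4/32$. Call $x$ good if, for every set $A\subset B(x,2)$ of at most four sites, there are at least $\theta K$ steps $w\in W$ for which all sites of $A+w$ are open. Fix one of the $a_u$, call it $a$, and let $f_1=a+w_*$ and $f_2=a-w_*$.

\begin{lemma}
Assumptions (A2) and (A3) hold with $\eps=e^{-cK}$.
\end{lemma}
\begin{proof}
A translate $A+w$ meets at most $16$ translates, so at least $K/16$ of them are pairwise disjoint. Chernoff's bound and a union bound over the at most $\Delta^C$ sets $A$ show that $x$ is bad with probability at most $e^{-cK}$. A ball of radius $8$ is covered by $C$ translates of the set of sums of at most eight flat steps. Two points of $\Z a+\Z w_*$ in one such translate have the same height. So they differ by $jw_*$ for some $j$, and $|j|\le16$. This proves (A2).

Let $y_0,y_1,\dots$ be a route from an open site $y_0$. Choose $w_i\in W$ such that $y_i+w_i$ and $y_i+w_i+a$ are open. The four sites
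$$y_i+w_i+a=y_{i+1}\mp w_*+w_i,\qquad y_{i+1}\mp w_*,\qquad y_{i+1},\qquad y_{i+1}+w_{i+1}$$
form a path of flat steps in $B(y_{i+1},2)$. Some translate of it by a flat step is open. So its two ends are joined by an open path of five flat steps. In this way we get an infinite open path from $y_0$ that consists of one flat step and then, alternately, one step $a$ and five flat steps.

Now let $x$ be safe and open. It has an open flat neighbour. Hence $\pi(x)\ge e^{2\lambda h(x)}$, and the edge of largest conductance at $x$ is flat or leads to $x+S_+$. Its conductance is at least $\pi(x)/\Delta$. If it is flat, use the above path with $y_0=x$. Otherwise, first cross this edge and then use the above path. Since $h(a)\ge M/2$, this proves (A3).
\end{proof}

Put $n_K=\lfloor K/\log^{3/2}K\rfloor$.

\begin{lemma}\label{L:drift}
Assumption (A4) holds, and
\begin{equation}\label{drift}
\P[T_j>n]\le Ce^{j-cn}\qquad\text{for all }j\in\N\text{ and }n\le n_K.
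\end{equation}
\end{lemma}
\begin{proof}
All sites of $B(0,n_K)$ are good, except with probability $C\Delta^{n_K+1}\eps\le e^{-cK}$. At a good open site $x$, a step of negative height has probability at most $Ce^{-H}$. If $x+S_+$ contains an open site, the next step is in $S_+$ with probability at least $1/2$. If not, the walk moves with probability at least $\theta/2$ to a flat neighbour $z$ for which $z+a$ is open. Hence, among good sites, two consecutive steps lose height with probability $o(1)$, and they gain at least $H\ge cM$ with probability at least $\theta/5$. It follows that $e^{cn-h(X_{2n})/M}$, $2n\le n_K$, is a supermartingale for some $c>0$. Markov's inequality gives \eqref{drift}.

For $j\ge K/\log^2K$, we have $\log V(R_{j+1})\le CK\log(Kj)=o(\mu j)$. So Lemma~\ref{L:box}(iii) yields $\P[\CB_j]\le e^{-c\mu j}$. For $8\le j<K/\log^2K$, let $Q$ be any fixed integer, so that $Qj\le n_K$ for large $K$. On $\CB_j\cap\{T_{j+1}\le Qj\}$, at least $j$ of the first $Qj$ steps have negative height. Therefore
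$$\P[\CB_j]\le Ce^{j+1-cQj}+e^{-cK}+2^{Qj}(Ce^{-H})^j.$$
Since $Q$ is arbitrary, (A4) follows.
\end{proof}

\begin{lemma}\label{L:second}
We have $\E[\tau^2;\CI]\le C$. The speed exists and is positive, and
\begin{equation}\label{finite}
\big|\E[h(X_N)\,|\,\CI]-Nv\big|\le CM\qquad\text{for all }N\in\N.
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{regtail} and \eqref{drift} with $j$ a small multiple of $n$. This gives $\P[\tau>n]\le Ce^{-cn}$ for $n\le n_K$.

Next, let $t\ge t_0=\lceil\log^2K\rceil$ be an integer, and let $j=Kt$. Then $\log V(R_j)\le CK\log(Kt)=o(Kt)$. By Lemma~\ref{L:path}, Lemma~\ref{L:box}(i) and \eqref{regtail}, the following hold outside an event of probability $Ce^{-cKt}$:
\begin{itemize}
\item $\tau\le T_j$, and $L\le t$ throughout $B(0,R_j)$;
\item before $T_j$, the walk stays in $B(0,R_j)$ and makes at most $R_j$ visits to safe sites.
\end{itemize}
Let $x$ be in an infinite cluster, with $L(x)\le t$. The walk from $x$ reaches a safe site before it leaves $B(x,t)$. This ball has at most $\Delta^{t+2}$ edges, and its positive conductances differ by a factor of at most $e^{4\mu t}$. By the commute time identity, the expected time to reach a safe site is at most $e^{C\mu t}$. Thus, if $\CI$ occurs and $L\le t$ throughout $B(0,R_j)$, each time interval of length $\lceil3e^{C\mu t}\rceil$ that starts in this ball contains a visit to a safe site with conditional probability at least $1/2$. The probability that $4R_j$ consecutive such intervals contain at most $R_j$ visits is at most $e^{-cR_j}$. We conclude that
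$$\P[\tau>e^{C\mu t},\,\CI]\le Ce^{-cKt},\qquad t\ge t_0.$$
Since $\mu t_0=o(n_K)$ and $\mu=o(K)$, it follows that
$$\E[\tau^2;\CI]\le C+Ce^{2C\mu t_0-cn_K}+C\sum_{t\ge t_0}e^{2C\mu(t+1)-cKt}\le C.$$
In particular, $\bar\E[\tau^2]\le C$, and Lemma~\ref{L:regen} gives the existence and positivity of the speed.

Let $\sigma$ be the first regeneration time after $N$. By Wald's identity and \eqref{speed},
$$\big|\E[h(X_\sigma)-v\sigma\,|\,\CI]\big|=\big|\E[h(X_\tau)-v\tau\,|\,\CI]\big|\le CM.$$
By Lorden's inequality \cite{Lo}, the mean overshoot of a renewal process is at most the second moment of its increments divided by their mean. Thus $\E[\sigma-N\,|\,\CI]\le\E[\tau\,|\,\CI]+\bar\E[\tau^2]\le C$. As $v\le M$ and each step changes the height by at most $M$, we get \eqref{finite}.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
By \eqref{finite}, it is enough to study a fixed number $N$ of steps as $K\to\infty$. All $o(1)$ terms refer to this limit and are uniform in $\lambda\in[1,2]$. Consider the process that moves from $x$ according to the first of the following rules that finds an open site.
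\begin{itemize}
\item[1.] Inspect the sites $x+a_u+u$, $u\in U$.
\item[2.] Inspect the sites $x+a_u$, $u\in U$.
\item[3.] Inspect the sites $x+b$, $b\in U\cup U'$.
\item[4.] Inspect the flat neighbours in uniformly random order, until an open one is found.
\end{itemize}
The process jumps to one of the open sites $y$ found, with probability proportional to $e^{\lambda h(y)}$. The heights in successive rules differ by at least $H-D$. So at good sites, its transition probabilities differ from those of $X$ by $O(\Delta e^{-H})$ in total variation. Hence the first $N$ steps of the two processes can be coupled with probability $1-o(1)$.

We now determine which sites are inspected twice. The origin counts as inspected. Call a site tested by rule 4 \emph{exceptional} if it differs from a previously inspected site by a sum of at most $N$ elements of $S_+$, the empty sum included. When $i$ sites have been inspected, at most $C_Ni$ of the $K$ flat neighbours are exceptional. Rules 1--3 inspect a bounded number of sites, and rule 4 inspects a geometric number as long as it meets new sites only. So with probability $1-o(1)$, no exceptional site is tested. In that case, rules 1--3 never return to a site inspected before the latest flat step.

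It remains to compare the present position $x$ with earlier positions $x'$ in the same run of steps from $S_+$. Suppose that $x+e=x'+e'$ with $e,e'\in S_+$. Then $e'$ is the sum of $e$ and the steps from $x'$ to $x$. By \eqref{free}, $e'=a_u+u$ for some $u$, the position $x'$ is the previous one, and $\{e,x-x'\}=\{a_u,u\}$. The site $x'+e'$ is closed, since rule 1 failed at $x'$. So there are exactly two effects of the past:
\begin{itemize}
\item[(i)] after a step $u\in U$, the long step $a_u$ is blocked;
\item[(ii)] after a step $a_u$, the short step $u$ is blocked.
\end{itemize}
All other sites in rules 1--3 are new.

Let $\xi_n$ be the probability that the $n$th step is not long, and let $\nu_n$ be the probability that it is in $U$. By (i), all long steps are blocked with conditional probability $\chi/(1-p)$ after a step in $U$, and with conditional probability $\chi$ otherwise. Thus $\xi_1=\chi+o(1)$ and
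$$\xi_{n+1}=\chi+\frac{p\chi}{1-p}\,\nu_n+o(1).$$
By (ii) and (P),
$$|\nu_n-\psi(\lambda)\xi_n|\le2\eta\,\xi_n+o(1).$$
Since $\nu_n\le\xi_n\le\chi/(1-p)+o(1)$, the first relation and \eqref{chi} show that $\chi\le\xi_n\le(1+\eta)\chi$ up to $o(1)$. As $\nu_n/\xi_n\le1$, the second relation then gives $|\nu_n-\chi\psi(\lambda)|\le3\eta\chi+o(1)$. With $\chi_1=p\chi^2/(1-p)$, we obtain
$$|\xi_n-\chi-\chi_1\psi(\lambda)|\le3\eta\chi_1+o(1),\qquad2\le n\le N.$$

In units of $mH$, a long step has height in $[1,1+2/m]$, and a short or flat step has height in $[0,2/m]$. Moreover, $\P[\CI]\to1$ by Lemma~\ref{L:path} and (A3). So \eqref{finite} yields
$$\Big|\frac{v(\lambda)}{mH}-\big(1-\chi-\chi_1\psi(\lambda)\big)\Big|\le3\eta\chi_1+\frac2m+\frac CN+o(1).$$
Here $\chi_1$ does not depend on $m$, $N$ or $K$, and $C$ does not depend on $N$ or $K$. Choose first $m$, then $N$, and finally $K$ so large that the right hand side is at most $4\eta\chi_1$. Since $\psi=1-\varphi$, this is \eqref{shape} with $4\eta$ in place of $\eta$, where
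$$v_0=mH(1-\chi-\chi_1),\qquad v_1=mH\chi_1.$$
This completes the proof of Theorem~\ref{T2}.\qed

\begin{thebibliography}{99}
\bibitem{BD} M.~Barma and D.~Dhar. Directed diffusion in a percolation network. \emph{J. Phys. C}, 16(8):1451--1458, 1983.
\bibitem{BF} G.~Ben~Arous and A.~Fribergh. Biased random walks on random graphs. In \emph{Probability and statistical physics in St.~Petersburg}, Proc. Sympos. Pure Math. 91, pages 99--153. Amer. Math. Soc., 2016.
\bibitem{BFGH} G.~Ben~Arous, A.~Fribergh, N.~Gantert, and A.~Hammond. Biased random walks on Galton--Watson trees with leaves. \emph{Ann. Probab.}, 40(1):280--338, 2012.
\bibitem{BGN} N.~Berger, N.~Gantert, and J.~Nagel. The speed of biased random walk among random conductances. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55(2):862--881, 2019.
\bibitem{BGP} N.~Berger, N.~Gantert, and Y.~Peres. The speed of biased random walk on percolation clusters. \emph{Probab. Theory Related Fields}, 126(2):221--242, 2003.
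\bibitem{BMT} V.~Betz, M.~Meiners, and I.~Tomic. Speed function for biased random walks with traps. \emph{Statist. Probab. Lett.}, 195:109765, 2023.
\bibitem{DH} M.~Deijfen and O.~H\"aggstr\"om. On the speed of biased random walk in translation invariant percolation. \emph{ALEA}, 7:19--40, 2010.
\bibitem{FH} A.~Fribergh and A.~Hammond. Phase transition for the speed of the biased random walk on the supercritical percolation cluster. \emph{Comm. Pure Appl. Math.}, 67(2):173--245, 2014.
\bibitem{GK} N.~Gantert and A.~Klenke. Biased random walk on spanning trees of the ladder graph. arXiv:2210.07859, 2022.
\bibitem{Lo} G.~Lorden. On excess over the boundary. \emph{Ann. Math. Statist.}, 41(2):520--527, 1970.
\bibitem{LPP} R.~Lyons, R.~Pemantle, and Y.~Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields}, 106(2):249--264, 1996.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
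\bibitem{Sz} A.-S.~Sznitman. On the anisotropic walk on the supercritical percolation cluster. \emph{Comm. Math. Phys.}, 240(1-2):123--148, 2003.
\bibitem{SZ} A.-S.~Sznitman and M.~Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.}, 27(4):1851--1869, 1999.
\end{thebibliography}
\end{document}
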